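\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\setlist[enumerate]{label=\alph*.}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Gn}{\mathbb{G}_n}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wto}{\rightsquigarrow}

\title{Efficient estimation in Wicksell's problem on known, unknown and shrinking intervals of constancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Wicksell's problem when the distribution function $F$ of the squared sphere radii is constant on an interval. For this case Gili, Jongbloed and van der Vaart proposed three asymptotically equivalent estimators and stated that they are efficient. We show that these estimators are inefficient whenever $F$ has mass to the right of the interval, by a factor that can be arbitrarily large, and we determine the correct bound. It is given by the minimal energy of a weight function on the interval. We prove the local asymptotic minimax and convolution theorems and construct an unbiased estimator that attains the bound, with no smoothness, support or extra moment condition on $F$. If the interval is unknown, the bound can be approached arbitrarily closely for all $F$ at once, and attained under a mild condition at the endpoints, but no estimator attains it for all $F$. If the interval shrinks to a point, we give a necessary and sufficient condition for the conjectured efficiency of the isotonic inverse estimator.
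\end{abstract}

\section{Introduction}

Spheres of random size lie in an opaque medium, and only the discs in which they meet a plane can be seen. Wicksell's problem \cite{W} is to recover the distribution function $F$ of the squared sphere radii from a sample $Z_1,\dots,Z_n$ of squared disc radii. Here $F(0)=0$ and $m_0=\int\sqrt s\,dF(s)<\infty$. The law $G$ of the observations has a density $g$, related to $F$ by
\begin{equation}\label{eq:model}
g(z)=\frac1{2m_0}\int_{(z,\infty)}\frac{dF(s)}{\sqrt{s-z}},\qquad
F(x)=1-\frac{V(x)}{V(0)},\qquad V(x):=\int_x^\infty\frac{g(z)}{\sqrt{z-x}}\,dz .
\end{equation}
Replacing $G$ by the empirical measure $\Gn$ in the last formula gives the naive estimator $V_n$. The Isotonic Inverse Estimator (IIE) $\hat V_n$ of \cite{GJ} is the right derivative of the least concave majorant of $U_n(y)=\int_0^yV_n$.

Following Gili, Jongbloed and van der Vaart \cite{GJV2}, we estimate $V(x)$ at a point $x$ of an interval $(a,b)$ on which $F$ is constant. The three \emph{informed} estimators of \cite{GJV2} are asymptotically equivalent to the empirical slope $(U_n(b)-U_n(a))/(b-a)$, which is the unweighted average of $V_n$ over the interval. Theorem 2 of \cite{GJV2} states that its variance $\sigma^2_{a,b}$ is the efficiency bound, for compactly supported $F$ with a sufficiently regular density.

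Every weighted average of $V_n$ over $(a,b)$ is unbiased as well, and it turns out that uniform weights are never the best ones. That theorem therefore needs correction; Remark~\ref{rem:error} locates the step that fails. In Section~\ref{sec:constr} we define the variance $\sigma_*^2$ of the best weights and an estimator that learns these weights from the data. In Section~\ref{sec:asymp} we show that this estimator is asymptotically $N(0,\sigma_*^2)$, that $\sigma_*^2<\sigma_{a,b}^2$, and that it also improves on the IIE. In Section~\ref{sec:lam} we prove that $\sigma_*^2$ is the efficiency bound at every $F$ in the model. Section~\ref{sec:unknown} treats the two problems left open in \cite[Section 6]{GJV2}: efficiency when $a$ and $b$ are unknown, and the conjecture that the IIE is efficient when $a$ and $b$ tend to $x$.

\subsubsection*{Relation to earlier work.}

Without local constancy the rate of estimation is $\sqrt{n/\log n}$ \cite{GJ}. Golubev and Levit \cite{GL} found the sharp constants over H\"older classes. It is shown in \cite{GJV1} that the IIE attains these constants adaptively, and that it converges at rate $\sqrt n$ on intervals of constancy. A Bayesian counterpart at the slower rate is given in \cite{GJV3}. The closest work to ours is \cite{GJV2}.

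Several of our tools are classical. Optimal weighting for the mean of a correlated process goes back to Grenander \cite{Gr}; see also \cite{DPZ}. The maximum principle and the balayage kernel in our proofs come from potential theory \cite{L}, and the sample splitting is as in \cite{S}. The passage from pointwise convergence to equicontinuity outside a meagre set is Osgood's category argument; see \cite{PZ} for a statistical use of such arguments. The lower bound for shrinking intervals is in the spirit of \cite{GL,GJV1}.

\section{Construction of the estimator}\label{sec:constr}

We parametrize by the measure $d\nu=\frac{\pi}{2m_0}dF$. It ranges over the set $\cM$ of finite measures on $(0,\infty)$ with $\int\sqrt s\,d\nu(s)=\pi/2$, and
\[
g(z)=\frac1\pi\int_{(z,\infty)}\frac{d\nu(s)}{\sqrt{s-z}},\qquad V(y)=\nu((y,\infty)).
\]
For $0\le a<b<\infty$ let $\cM_{a,b}=\{\nu\in\cM:\nu((a,b))=0\}$. The parameter of interest is the value $\theta=\theta(\nu)=\nu([b,\infty))$ of $V$ on $[a,b)$. We assume throughout that $\theta>0$, since otherwise no observation exceeds $a$ and the problem is degenerate. We write $G\phi=\int\phi\,dG$, $\|\phi\|^2=G\phi^2$ and $\alpha_n=\sqrt n(\Gn-G)$.

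For a bounded, compactly supported function $w$ on $[0,\infty)$ put
\begin{equation}\label{eq:kw}
k_w(z)=\int_0^z\frac{w(y)}{\sqrt{z-y}}\,dy,\qquad\text{so that}\qquad
\Gn k_w=\int wV_n,\quad Gk_w=\int wV .
\end{equation}
The function $k_w$ is bounded and continuous. If $w$ is the uniform density on an interval $J=[u,v]$ of length $|J|>0$, we write
\[
k_J(z)=\frac{2}{|J|}\Big(\sqrt{(z-u)_+}-\sqrt{(z-v)_+}\Big).
\]
Thus $\Gn k_J$ is the empirical slope on $J$, and $\sigma^2_{a,b}=\|k_{[a,b]}\|^2-\theta^2$.

For $J\subset[a,b]$ define the \emph{minimal energy}
\begin{equation}\label{eq:energy}
\cE(J)=\inf\big\{\|k_w\|^2:\ w\text{ a bounded probability density on }J\big\}.
\end{equation}
The functions $k_w$ in \eqref{eq:energy} form a convex set. Let $f_J$ be the element of least norm in its closure in $L_2(G)$. Then $f_J\ge0$, $Gf_J=\theta$ and $\|f_J\|^2=\cE(J)$. We put
\[
f_*=f_{[a,b]},\qquad \cE_*=\cE([a,b]),\qquad \sigma_*^2=\cE_*-\theta^2 .
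\]
The next result shows that nothing is gained by allowing negative weights, and that little is lost by shortening the interval.

\begin{proposition}[Optimal weights]\label{prop:weights}
Let $\nu\in\cM_{a,b}$, and let $J'\subset J\subset[a,b]$ be closed intervals of positive length. For every bounded function $w$ on $J$ with $\int w=1$, of any sign,
\begin{equation}\label{eq:pyth}
G(f_Jk_w)=\cE(J),\qquad \|k_w-f_J\|^2=\|k_w\|^2-\cE(J).
\end{equation}
Moreover,
\begin{equation}\label{eq:scale}
\|f_{J'}-f_J\|^2=\cE(J')-\cE(J),\qquad \cE(J')\le(|J|/|J'|)^{1/2}\,\cE(J).
\end{equation}
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. To define the estimator, fix integers $m=m_n\to\infty$ with $m_n=o(\sqrt n)$. Let $\mathcal W_m(J)$ be the set of probability densities on $J$ that are constant on each of $m$ cells of equal length. Split $\{1,\dots,n\}$ into halves $N_1,N_2$ of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, and set
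\begin{equation}\label{eq:T}
\hat w_j=\operatorname*{arg\,min}_{w\in\mathcal W_m([a,b])}\ \sum_{i\in N_j}k_w(Z_i)^2,\qquad
T_n=\frac1n\Big(\sum_{i\in N_1}k_{\hat w_2}(Z_i)+\sum_{i\in N_2}k_{\hat w_1}(Z_i)\Big).
\end{equation}
Each $\hat w_j$ solves a convex quadratic program on a simplex. Among several solutions we take the one with the least $\int w^2$.

\section{Asymptotic distributions}\label{sec:asymp}

We first recall the limit of the IIE. Let $x\in(a,b)$, let $\mathbb B$ be a $G$-Brownian bridge, and let $\mathbb Z$ be a continuous version of
\[
\mathbb Z(s)=\mathbb B\Big(2\sqrt{(\cdot-x)_+}-2\sqrt{(\cdot-s)_+}\Big),\qquad s\in[a,b].
\]
Let $L_x$ be the right derivative at $x$ of the least concave majorant of $\mathbb Z$ on $[a,b]$. If the interval of constancy is maximal and $\int s^{3/2}dF(s)<\infty$, then $\sqrt n(\hat V_n(x)-\theta)\wto L_x$; see \cite{GJV1} and \cite[(3.1)]{GJV2}.

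\begin{theorem}[Asymptotics]\label{thm:asymp}
For every $\nu\in\cM_{a,b}$ with $\theta>0$ the following hold.
\begin{enumerate}
\item The estimator $T_n$ is unbiased, and $\sqrt n(T_n-\theta)=\alpha_nf_*+o_p(1)\wto N(0,\sigma_*^2)$.
\item We have $\sigma_*^2<\sigma_{a,b}^2$. The sequence $\sqrt n(\Gn k_{[a,b]}-T_n)$ tends to $N(0,\sigma^2_{a,b}-\sigma_*^2)$ and is asymptotically independent of $\sqrt n(T_n-\theta)$.
\item For $x\in(a,b)$, the variable $L_x$ is the sum of a $N(0,\sigma_*^2)$ variable and an independent nondegenerate variable.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:proofs}. The gain in part b can be arbitrarily large.

\begin{example}\label{ex:point}
Let all spheres have squared radius $b$, and put $p=G((a,b))=\sqrt{1-a/b}$. Since $k_w$ vanishes on $(0,a)$, the Cauchy--Schwarz inequality gives $\cE_*\ge\theta^2/p$. Equality is approached by truncations of the density proportional to $(y-a)^{-1/2}$, for which $k_w$ is constant on $(a,b)$. Direct integration gives $\sigma^2_{a,b}$, and we find
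\[
\sigma_*^2=\theta^2\Big(\frac1p-1\Big),\qquad \sigma^2_{a,b}=\theta^2\Big(\frac{32}{3\pi^2p}-1\Big).
\]
As $32>3\pi^2$, the ratio $\sigma^2_{a,b}/\sigma^2_*$ tends to infinity as $a\downarrow0$.

The atom is not essential. Under weak convergence of $G$ within the model, $\sigma^2_{a,b}$ is continuous and $\sigma_*^2$ is upper semicontinuous. So the ratio is also unbounded over mixtures of the uniform laws on $[0,a]$ and $[b,b+\varepsilon]$ with weights $\varepsilon$ and $1-\varepsilon$. These satisfy Assumption 1 of \cite{GJV2} on $[0,b+\varepsilon]$.
\end{example}

\section{The local asymptotic minimax lower bound}\label{sec:lam}

Fix $\nu\in\cM_{a,b}$, and let $M\in[b,\infty]$ be the right end of its support. For $M'<M$, the density $g$ is bounded away from zero on $(0,M']$, because there $\pi g\ge\int_{(M',\infty)}s^{-1/2}d\nu(s)$.

Let $\nu_1\in\cM$ have a bounded Lebesgue density that vanishes outside a compact subset of $(0,M)\setminus[a,b]$, and let $g_1$ be the corresponding density of the observations. For $c\ge0$ and small $t\ge0$ put
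\begin{equation}\label{eq:paths}
h=c\,(g_1/g-1),\qquad \nu_{t,h}=\nu+tc(\nu_1-\nu)\in\cM_{a,b}.
\end{equation}
The function $h$ is bounded, and under $\nu_{t,h}$ the observations have density $g(1+th)$. These scores $h$, together with $0$, form a convex cone $\cH$. We call an estimator sequence $S_n$ \emph{regular} if $\sqrt n(S_n-\theta(\nu_{1/\sqrt n,h}))$ has a limit law under $\nu_{1/\sqrt n,h}$ that is the same for all $h\in\cH$. A function $\ell:\mathbb R\to[0,\infty)$ is \emph{subconvex} if its sublevel sets are closed, convex and symmetric.

\begin{proposition}[Efficient influence function]\label{prop:tangent}
The function $f_*-\theta$ lies in the closed linear span of $\cH$ in $L_2(G)$.
\end{proposition}

This is the main step, and it is proved in Appendix~\ref{app:eff}. It leads to the following theorem, proved in Appendix~\ref{app:proofs}.

\begin{theorem}[Minimax bound and convolution]\label{thm:lam}
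Let $\nu\in\cM_{a,b}$ with $\theta>0$. For every estimator sequence $S_n$ and every subconvex $\ell$,
\begin{equation}\label{eq:lam}
\sup_{\substack{I\subset\cH\\ I\text{ finite}}}\liminf_{n\to\infty}\max_{h\in I}\ \ex_{\nu_{1/\sqrt n,h}}\,\ell\Big(\sqrt n\big(S_n-\theta(\nu_{1/\sqrt n,h})\big)\Big)\ge\int\ell\,dN(0,\sigma_*^2).
\end{equation}
The limit law of every regular sequence has $N(0,\sigma_*^2)$ as a convolution factor. The sequence $T_n$ has limit $N(0,\sigma_*^2)$ along every path in $\cM_{a,b}$ that is differentiable in quadratic mean at $\nu$. In particular, it gives equality in \eqref{eq:lam} for bounded continuous $\ell$.
\end{theorem}

The paths \eqref{eq:paths} create no atoms and do not increase $M$. The bound therefore also holds in the smaller model of \cite{GJV2}, where $F$ has compact support and is constant on the closed interval.

\begin{remark}\label{rem:error}
By Theorem~\ref{thm:asymp}.b there is a fixed bounded density $w$ on $[a,b]$ with $\operatorname{Var}k_w(Z_1)<\sigma^2_{a,b}$. The estimator $\Gn k_w$ is unbiased throughout $\cM_{a,b}$, and $k_w$ is bounded. By Lindeberg's theorem it keeps this smaller limit variance along any sequence in the model whose laws tend to $G$ in total variation. Hence Theorem 2 of \cite{GJV2} cannot hold.

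The step that fails is Proposition 3 of that paper. It asserts that $k_{[a,b]}(z)g(z)=\pi^{-1}\int_{(z,\infty)}h(s)(s-z)^{-1/2}d\nu(s)$ for some $h$. This would make $\int_y^\infty k_{[a,b]}(z)g(z)(z-y)^{-1/2}dz=\int_{(y,\infty)}h\,d\nu$ constant on $(a,b)$, and the proof of Theorem~\ref{thm:asymp}.b shows that it is not. In other words, the solution of Abel's equation does not vanish on the interval. The proof of Theorem 1.c of \cite{GJV2} relies on the same step. Its Theorems 1.a and 1.b do not, and its conclusion that the IIE is inefficient is confirmed by Theorem~\ref{thm:asymp}.c.
\end{remark}

\section{Unknown and shrinking intervals}\label{sec:unknown}

\subsubsection*{Unknown endpoints.}

Fix $x>0$. Let $\cM_x$ be the set of $\nu\in\cM$ that vanish near $x$ and have $\theta=V(x)>0$. For such $\nu$, let $(a,b)$ be the largest open subinterval of $(0,\infty)$ that contains $x$ and has no mass. The quantities $f_*$ and $\sigma_*^2$ now refer to this unknown interval.

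We estimate the endpoints separately on each half $N_j$. Let $\varepsilon_n=n^{-1/4}$, let $\bar V(y)$ be the average of $k_{[y,y+\varepsilon_n]}(Z_i)$ over $i\in N_j$, and put
\[
\hat a=\min\{y\in[0,x]:\bar V(y)\le\bar V(x)+\varepsilon_n\},\qquad
\hat b=\max\{y\in[x,x+n]:\bar V(y)\ge\bar V(x)-\varepsilon_n\}.
\]
For $0<r<1$ let $\hat J_j=[x-r(x-\hat a),\,x+r(\hat b-x)]$. Define $T_n^{(r)}$ by \eqref{eq:T}, with $\hat J_j$ in place of $[a,b]$ in the definition of $\hat w_j$.

\begin{theorem}[Adaptation]\label{thm:adapt}\leavevmode
\begin{enumerate}
\item For $0<r<1$ and every $\nu\in\cM_x$ we have $\sqrt n(T_n^{(r)}-\theta)\wto N(0,\sigma_r^2)$, where
\[
\sigma_*^2\le\sigma_r^2\le\sigma_*^2+(r^{-1/2}-1)(\sigma_*^2+\theta^2).
\]
\item Let $r_n=1-1/\log n$ and $\nu\in\cM_x$. Suppose that, for some $\kappa>0$ and all small $t>0$, we have $V(b+t)\le\theta-t^\kappa$ and, if $a>0$, $V(a-t)\ge\theta+t^\kappa$. Then $\sqrt n(T_n^{(r_n)}-\theta)=\alpha_nf_*+o_p(1)\wto N(0,\sigma_*^2)$.
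\item Let $S_n$ be any estimator sequence such that $\sqrt n(S_n-\theta)$ has a limit law under every $\nu\in\cM_x$. Then for some $\nu\in\cM_x$ this law is the convolution of $N(0,\sigma_*^2)$ with a nondegenerate law.
\end{enumerate}
\end{theorem}

The estimator in part b uses none of $a$, $b$ and $\kappa$. Under the condition of that part, it improves strictly on the IIE and on the informed estimators of \cite{GJV2}. Part c shows that no estimator can attain the bound without some condition on $\nu$.

\subsubsection*{Shrinking intervals.}

The conjecture in \cite{GJV2} does not specify how $F$ behaves next to the interval. We consider the case of a positive bounded density.

\begin{assumption}\label{ass:shrink}
Let $a_n<x<b_n$ with $b_n-a_n\to0$. There are constants $0<\eta<x/2$ and $0<c<C$ such that, on $(x-2\eta,x+2\eta)$, each $\nu_n\in\cM$ has a density that vanishes on $(a_n,b_n)$ and lies in $[c,C]$ elsewhere.
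\end{assumption}

Let $g_n$ be the density of the observations under $\nu_n$, and put
\[
d_n^-=x-a_n+n^{-1/2},\qquad d_n^+=b_n-x+n^{-1/2},\qquad \delta_n=\max(d_n^-,d_n^+),\qquad s_n^2=\frac{g_n(x)\log(1/\delta_n)}{n}.
\]

\begin{theorem}[Shrinking intervals]\label{thm:shrink}
Under Assumption~\ref{ass:shrink} there are measures $\nu_{n,t}$, $t\in\mathbb R$, with $\nu_{n,0}=\nu_n$, that for each $t$ and large $n$ satisfy the assumption with the same $a_n,b_n$ and with constants $c/2$, $2C$, and for which the following hold. Write $\theta_{n,t}=\nu_{n,t}((x,\infty))$.
\begin{enumerate}
\item For every estimator sequence $S_n$ and every subconvex $\ell$,
\[
\sup_{\substack{I\subset\mathbb R\\ I\text{ finite}}}\liminf_{n\to\infty}\max_{t\in I}\ \ex_{\nu_{n,t}}\,\ell\big((S_n-\theta_{n,t})/s_n\big)\ge\int\ell\,dN(0,1).
\]
\item The empirical slope $S_n$ on $[x-d_n^-,x+d_n^+]$ is efficient, in the sense that $(S_n-\theta_{n,t})/s_n\wto N(0,1)$ under $\nu_{n,t}$ for every $t$.
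\item The IIE $\hat V_n(x)$ is efficient in this sense if and only if $\log d_n^-/\log d_n^+\to1$.
\end{enumerate}
\end{theorem}

For instance, if $x-a_n=n^{-p}$ and $b_n-x=n^{-q}$ with $p,q>0$, the IIE is efficient exactly when $\min(p,\frac12)=\min(q,\frac12)$. So the conjecture holds when both endpoints approach $x$ at the same rate, whatever that rate is, and it can fail when the rates differ. Theorems~\ref{thm:adapt} and~\ref{thm:shrink} are proved in Appendix~\ref{app:proofs}.

\section{Conclusion}

On a known interval of constancy, the efficiency bound for $V(x)$ is $\cE_*-\theta^2$ for every $F$. A weighted average of empirical slopes attains it, and the unweighted slope never does. Not knowing the interval costs arbitrarily little at each fixed $F$, although the cost cannot be zero for all $F$. Theorem~\ref{thm:adapt} is pointwise in $F$ and makes no claim of uniformity. We have not treated the joint use of several intervals, which is needed for efficient estimation of $F(x)$ itself when $F$ also vanishes near $0$.

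\appendix
\section{Proofs}\label{app:proofs}

We use two elementary facts. First, let $B$ have the $\mathrm{Beta}(\frac12,\frac12)$ law. For $\nu\in\cM_{a,b}$, $y\in[a,b)$ and $\phi\ge0$, Tonelli's theorem gives
\begin{equation}\label{eq:beta}
\int_y^\infty\frac{\phi(z)g(z)}{\sqrt{z-y}}\,dz=\int_{[b,\infty)}\ex\,\phi\big((1-B)y+Bs\big)\,d\nu(s).
\end{equation}
Second, $k_J$ increases from $0$ to $2|J|^{-1/2}$ and then decreases to $0$. Writing $\mathrm{TV}$ for total variation and integrating by parts, we obtain
\begin{equation}\label{eq:tv}
\mathrm{TV}(k_J)=4|J|^{-1/2},\qquad |\alpha_n\phi|\le D_n\,\mathrm{TV}(\phi).
\end{equation}
Here $D_n=O_p(1)$ is the Kolmogorov--Smirnov statistic, whose law does not depend on $G$.

\subsection*{Proofs for Section~\ref{sec:constr}.}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
We have $\|k_w\|^2=\iint K(y,t)w(y)w(t)\,dy\,dt$, where
\[
K(y,t)=\int_{\max(y,t)}^\infty\frac{g(z)\,dz}{\sqrt{(z-y)(z-t)}}.
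\]
This formula shows that $K(\cdot,t)$ is convex and nondecreasing on $(a,t)$. For $a<t<y<b$, \eqref{eq:beta} gives
\begin{equation}\label{eq:K}
K(y,t)=\int_{[b,\infty)}\ex\big[(1-B)(y-t)+B(s-t)\big]^{-1/2}\,d\nu(s).
\end{equation}
Hence $K(\cdot,t)$ is convex and nonincreasing on $(t,b)$, and $0\le K(y,t)\le\theta|y-t|^{-1/2}$.

For $\varepsilon>0$, the form $Q(w)=\iint Kww+\varepsilon\int w^2$ is therefore the square of an equivalent Hilbert norm on $L_2(J)$. Let $w_0$ minimize $Q$ over the closed convex set of probability densities in $L_2(J)$. Put $c=Q(w_0)$ and $P(y)=\int K(y,t)w_0(t)\,dt$. Minimality gives $\int(P+\varepsilon w_0)w\ge c$ for every density $w\in L_2(J)$, with equality at $w_0$. So $P+\varepsilon w_0\ge c$ a.e., with equality a.e.\ on $\{w_0>0\}$. That is,
\[
\varepsilon w_0=(c-P)_+\quad\text{a.e.\ on }J .
\]
In particular $w_0$ is bounded. The kernel $K(\cdot,t)$ is continuous except at $t$, and the functions $K(y,\cdot)$ are bounded in $L_{3/2}(J)$. So $P$ is continuous on the interior of $J$.

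We claim that $P\le c$ there. Otherwise let $O$ be a component of the open set $\{P>c\}$. Then $w_0=0$ a.e.\ on $O$, so $O$ is not the whole interior, and $P$ is convex on $O$. At an endpoint of $O$ that is interior to $J$ we have $P=c$. If both endpoints are interior, convexity gives $P\le c$ on $O$. If $O$ starts at the left end of $J$, then $P$ is nondecreasing on $O$, and again $P\le c$ on $O$. The right end is treated in the same way. This contradiction proves the claim.

It follows that $P+\varepsilon w_0=c$ a.e.\ on $J$, so $w_0$ minimizes $Q$ among all $w\in L_2(J)$ with $\int w=1$. For bounded such $w$ we get $\cE(J)\le Q(w_0)\le\|k_w\|^2+\varepsilon\int w^2$. Letting $\varepsilon\downarrow0$ shows that $f_J$ has the least norm in the closure of the \emph{affine} set of these $k_w$. Thus $f_J$ is orthogonal to $k_w-f_J$ and to $f_{J'}-f_J$. This proves \eqref{eq:pyth} and the first part of \eqref{eq:scale}.

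Finally, $J'$ is the image of $J$ under a map $y\mapsto y'=y_0+r(y-y_0)$, with $y_0\in J$ and $r=|J'|/|J|$. We have $y'-t'=r(y-t)$, and $s-t'\ge r(s-t)$ for $s\ge b$. By \eqref{eq:K}, $K(y',t')\le r^{-1/2}K(y,t)$. Transporting probability densities from $J$ to $J'$ gives $\cE(J')\le r^{-1/2}\cE(J)$.
\end{proof}

Apply \eqref{eq:pyth} with $J=[a,b]$ and $w$ uniform on an arbitrary subinterval. By Tonelli's theorem,
\begin{equation}\label{eq:potential}
\int_y^\infty\frac{f_*(z)g(z)}{\sqrt{z-y}}\,dz=\cE_*\qquad\text{for a.e.\ }y\in(a,b).
\end{equation}

\subsection*{Proofs for Section~\ref{sec:asymp}.}

We need two lemmas, both of which are used again for Theorem~\ref{thm:adapt}.

\begin{lemma}\label{lem:linear}
Let $\nu\in\cM_{a,b}$ and let $J\subset[a,b]$ be a closed interval with $|J|>0$. For $j=1,2$ let $\hat J_j$ be an interval computed from the half $N_j$. Suppose that its endpoints tend to those of $J$ in probability, and that $\hat J_j\subset[a,b]$ with probability tending to one. Then the estimator \eqref{eq:T}, with $\hat w_j$ computed on $\hat J_j$, satisfies $\sqrt n(T_n-\theta)=\alpha_nf_J+o_p(1)$.
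\end{lemma}

\begin{proof}
For $w\in\mathcal W_m(\hat J_j)$, the function $k_w$ is a convex combination of the functions $k_C$ of the cells $C$. Hence $\mathrm{TV}(k_w^2)\le16m/|\hat J_j|$. By \eqref{eq:tv}, the average of $k_w^2$ over $N_j$ differs from $\|k_w\|^2$ by $O_p(m/\sqrt n)=o_p(1)$, uniformly in these $w$.

By H\"older's inequality, $\sup|k_w|$ is at most a constant times the $L_3$-norm of $w$, for $w$ on $[a,b]$. So the infimum \eqref{eq:energy} may be taken over continuous densities with compact support in the interior of $J$. The cell averages of such a density belong to $\mathcal W_m(\hat J_j)$ with probability tending to one, and they converge to it uniformly. Therefore $\|k_{\hat w_j}\|^2\le\cE(J)+o_p(1)$.

Let $J_\delta$ be the set of points of $[a,b]$ within distance $\delta$ of $J$. With probability tending to one, $\hat J_j\subset J_\delta$. Proposition~\ref{prop:weights} then gives
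\[
\|k_{\hat w_j}-f_J\|\le\|k_{\hat w_j}-f_{J_\delta}\|+\|f_{J_\delta}-f_J\|\le2\big(\cE(J)-\cE(J_\delta)\big)^{1/2}+o_p(1).
\]
By \eqref{eq:scale}, $\cE(J_\delta)\to\cE(J)$ as $\delta\downarrow0$. Hence $\|k_{\hat w_j}-f_J\|=o_p(1)$.

Now $\sqrt n(T_n-\theta)-\alpha_nf_J$ is the sum over $j$ of $n^{-1/2}\sum_{i\notin N_j}(k_{\hat w_j}-f_J)(Z_i)$. Given the half $N_j$, and on the event $\hat J_j\subset[a,b]$, this term has mean zero and variance at most $\|k_{\hat w_j}-f_J\|^2$. Chebyshev's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:bias}
Let $\nu\in\cM_{a,b}$ and $a<a'<b$. Let $\nu_1\in\cM$ be proportional to Lebesgue measure on $(a,a')$, with observation density $g_1$. Then $h_1=g_1/g-1$ is bounded, and $\beta:=\int f_*g_1>0$.
\end{lemma}

\begin{proof}
The function $g_1$ is bounded, positive on $(0,a')$ and zero beyond, which gives the first claim. If $\beta=0$, then $f_*=0$ a.e.\ on $(0,a')$. Since $f_*\ge0$ and $Gf_*>0$, the left side of \eqref{eq:potential} is then strictly increasing on $(a,a')$, a contradiction.
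\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
\emph{Part a.} Unbiasedness follows from \eqref{eq:kw} by conditioning on one half. The expansion is Lemma~\ref{lem:linear} with $\hat J_j=[a,b]$.

\emph{Part b.} By \eqref{eq:pyth}, $k_{[a,b]}-f_*$ is centered, is orthogonal to $f_*$, and has variance $\sigma^2_{a,b}-\sigma_*^2$. In view of part a, it remains to show that $k_{[a,b]}\ne f_*$. Suppose that they are equal. By \eqref{eq:potential} and \eqref{eq:beta}, $P_1-P_2$ is then a.e.\ constant on $[a,b)$, where
\[
P_1(y)=\int_{[b,\infty)}\ex\sqrt{(1-B)(y-a)+B(s-a)}\,d\nu(s),\qquad
P_2(y)=\int_b^\infty\sqrt{\frac{z-b}{z-y}}\,g(z)\,dz .
\]
Both functions are continuous on $[a,b)$, and $0\le P_2'(y)\le1/(2(b-y))$. By concavity and monotone convergence, the right derivative of $P_1$ at $a$ is
\[
\frac12\,\ex\Big[\frac{1-B}{\sqrt B}\Big]\int_{[b,\infty)}\frac{d\nu(s)}{\sqrt{s-a}} .
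\]
This is infinite, because the density of $B$ is of order $u^{-1/2}$ near $u=0$. So $P_1-P_2$ is not constant.

\emph{Part c.} Let $S(\phi)$ denote the right derivative at $x$ of the least concave majorant of $\phi\in C[a,b]$. We have $\mathbb Z(s)=(s-x)\mathbb Bk_J$, where $J$ is the interval between $x$ and $s$. By \eqref{eq:pyth}, the process $Y(s)=\mathbb Z(s)-(s-x)\mathbb Bf_*$ is uncorrelated with $\mathbb Bf_*$, hence independent of it. Moreover $L_x=\mathbb Bf_*+S(Y)$, and $\mathbb Bf_*\sim N(0,\sigma_*^2)$.

Take $a'<x$ in Lemma~\ref{lem:bias}, and put
\[
\phi(s)=\operatorname{Cov}(Y(s),\mathbb Bh_1)=\int_x^s\big(\nu_1((y,\infty))-\beta\big)\,dy .
\]
This function is concave, with slope $-\beta$ near $x$. The least concave majorant of $\phi+Y/t$ tends uniformly to $\phi$ as $t\to\infty$. Hence $S(Y+t\phi)/t=S(\phi+Y/t)\to-\beta\neq0$. By the Cameron--Martin theorem, $Y+t\phi$ and $Y$ have equivalent laws. If $S(Y)$ were a.s.\ constant, then $S(Y+t\phi)$ would a.s.\ equal the same constant for all integers $t$, a contradiction.
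\end{proof}

\subsection*{Proofs for Section~\ref{sec:lam}.}

We use the following facts from \cite[Theorems 25.20 and 25.21, Lemma 25.23]{vdV}. Suppose that the tangent set is a convex cone, that the parameter has derivative $G(\psi h)$ along the path with score $h$, and that $\psi$ lies in the closed linear span of the tangent set. Then the minimax bound and the convolution theorem hold with $N(0,\|\psi\|^2)$. Moreover, $S_n$ is regular with this limit if and only if $\sqrt n(S_n-\theta)=\alpha_n\psi+o_p(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:lam}]
Let $w$ be a bounded density on $[a,b]$. Then $\theta=Gk_w$ throughout $\cM_{a,b}$, and $k_w$ is bounded. So along any path in $\cM_{a,b}$ that is differentiable in quadratic mean with score $h$, the derivative of $\theta$ is $G(k_wh)$. This holds for every $w$, so the derivative also equals $G((f_*-\theta)h)$. By Proposition~\ref{prop:tangent}, the facts above apply with $\psi=f_*-\theta$. The statement about $T_n$ follows from Theorem~\ref{thm:asymp}.a and Le Cam's third lemma.
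\end{proof}

\subsection*{Proofs for Section~\ref{sec:unknown}.}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}.a and b]
The expectation of $\bar V(y)$ is the mean of $V$ over $[y,y+\varepsilon_n]$. For large $n$ it equals $\theta$ at $y=a$, $y=x$ and $y=b-\varepsilon_n$. By \eqref{eq:tv}, $\sup_y|\bar V(y)-\ex\bar V(y)|=O_p(n^{-3/8})$, which is at most $\varepsilon_n/2$ with probability tending to one. On that event,
\begin{equation}\label{eq:ends}
\hat a\le a,\qquad \hat b\ge b-\varepsilon_n,\qquad V(\hat a+\varepsilon_n)\le\theta+2\varepsilon_n,\qquad V(\hat b)\ge\theta-2\varepsilon_n .
\end{equation}
Since the interval is maximal, $V>\theta$ on $[0,a)$ and $V<\theta$ on $(b,\infty)$. So $\hat a\to a$ and $\hat b\to b$ in probability.

For fixed $r$, Lemma~\ref{lem:linear} applies with $J=[x-r(x-a),x+r(b-x)]\subset(a,b)$. It gives $\sigma_r^2=\cE(J)-\theta^2$, and part a follows from \eqref{eq:scale}.

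Under the condition of part b, \eqref{eq:ends} shows that $a-\hat a$ and $\hat b-b$ are at most $\varepsilon_n+(2\varepsilon_n)^{1/\kappa}=o(1-r_n)$ with probability tending to one. Then $\hat J_j\subset[a,b]$, and Lemma~\ref{lem:linear} applies with $J=[a,b]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adapt}.c]
Let $X$ be the set of triples $(\nu,a,b)$ with $0<a<x<b$, $\nu\in\cM_{a,b}$ and $\theta(\nu)>0$. Here the interval need not be maximal. Give $X$ the metric
\[
\int(1+\sqrt s)\,d|\nu-\nu'|(s)+|a-a'|+|b-b'| .
\]
It is open in the complete space of triples with $0\le a\le x\le b$, $\nu\in\cM$ and $\nu((a,b))=0$, so it is a Baire space. For each $j$, the set where $\nu$ charges both $(a-1/j,a+1/j)$ and $(b-1/j,b+1/j)$ is open. It is also dense, as one sees by mixing in small atoms at $a$ and $b$. So the set $X_0$ of triples whose interval is maximal is residual.

Let $\Phi_n(\nu,a,b)$ be the law of $\sqrt n(S_n-\theta)$ under $\nu$, and let $d$ be the bounded Lipschitz metric. Each $\Phi_n$ is continuous on $X$, because convergence in $X$ implies convergence of $\theta$, and of $G$ in total variation. By hypothesis the $\Phi_n$ converge pointwise. So for each $j$, the closed sets
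\[
C_{N,j}=\{\xi\in X:\ d(\Phi_n(\xi),\Phi_{n'}(\xi))\le1/j\text{ for all }n,n'\ge N\},\qquad N\ge1,
\]
cover $X$, and the union of their interiors is dense. Choose $\xi=(\nu,a,b)\in X_0$ that lies in this union for every $j$. By the continuity of $\Phi_N$, for each $j$ there are an open neighborhood $U_j$ of $\xi$ and an $N$ such that
\begin{equation}\label{eq:equi}
d(\Phi_n(\xi'),\Phi_n(\xi))\le3/j\qquad\text{for all }\xi'\in U_j,\ n\ge N .
\end{equation}
In particular, $S_n$ is regular at $\nu$. By Theorem~\ref{thm:lam}, its limit law is the convolution of $N(0,\sigma_*^2)$ with some law.

Suppose that this law is a point mass at $c$. Then $S_n-c/\sqrt n$ is regular with limit $N(0,\sigma_*^2)$, so $\sqrt n(S_n-\theta)=c+\alpha_nf_*+o_p(1)$. Choose $a'\in(a,x)$ so close to $a$ that $(\nu,a',b)\in U_6$, and take $\nu_1$, $h_1$, $\beta$ from Lemma~\ref{lem:bias}. For $t>0$ let $\nu_n=\nu+t(\nu_1-\nu)/\sqrt n$. Then $(\nu_n,a',b)\in U_6$ for large $n$, and $\nu_n((x,\infty))=\theta-t\theta/\sqrt n$. Since $G(f_*h_1)=\beta-\theta$, Le Cam's third lemma gives
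\[
\Phi_n(\nu_n,a',b)\to N(c+t\beta,\sigma_*^2).
\]
By \eqref{eq:equi}, this law is within distance $1/2$ of $N(c,\sigma_*^2)$ for every $t>0$. As $\beta>0$, this fails for large $t$.
\end{proof}

For Theorem~\ref{thm:shrink} we need bounds on the empirical slopes near $x$. Under Assumption~\ref{ass:shrink} we have $\nu_n((y,\infty))\le\pi/(2\sqrt y)$. Splitting the integral for $g_n$ at $x+2\eta$ then shows that, uniformly in large $n$, $g_n$ is bounded and H\"older continuous of order $1/2$ on $[x-\eta,x+\eta]$. It is also bounded away from zero on $(0,x+\eta]$. Below, $\|\cdot\|$ and $\alpha_n$ refer to sampling from $g_n$.

\begin{lemma}\label{lem:local}
Let Assumption~\ref{ass:shrink} hold. All intervals below lie in $[0,\infty)$ and contain $x$. The interval $J_1$ and the lengths $d_1\le d_2\le\eta/2$ are deterministic and may depend on $n$.
\begin{enumerate}
\item If $n^{-1/2}\le|J_1|\to0$, then $\alpha_nk_{J_1}/\sqrt{g_n(x)\log(1/|J_1|)}\wto N(0,1)$.
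\item If $d_1\le|J_1|\le d_2$, then $\sup_{d_1\le|J|\le d_2}|\alpha_n(k_J-k_{J_1})|=O_p\big(\sqrt{1+\log(d_2/d_1)}\big)$.
\item If $d_1\to0$, then $\sup_{|J|\ge d_1}|\alpha_nk_J|=O_p\big(\sqrt{\log(1/d_1)}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $J\ni x$, the function $k_J$ vanishes to the left of $x-|J|$, and
\[
0\le k_J(z)\le\frac{2}{\sqrt{\max(|J|,|z-x|)}},\qquad
\Big|k_J(z)-\frac1{\sqrt{z-x}}\Big|\le\frac{2|J|}{(z-x)^{3/2}}\quad\text{for }z\ge x+2|J| .
\]
With the properties of $g_n$, these bounds give $\|k_{J_1}\|^2=g_n(x)\log(1/|J_1|)+O(1)$. The mean of $k_{J_1}$ is bounded and $k_{J_1}\le2n^{1/4}$, so part a follows from Lindeberg's theorem.

The functions in part b have the envelope that equals $2\max(d_1,|z-x|)^{-1/2}$ for $|z-x|\le2d_2$, equals $4d_2(z-x)^{-3/2}$ for $z>x+2d_2$, and is zero elsewhere. Its squared norm is $O(1+\log(d_2/d_1))$. Their subgraphs belong to one semialgebraic family, indexed by the four endpoints, and hence to a fixed VC class \cite{SY}. For such a class, the expected supremum of $|\alpha_n|$ is at most a constant times the norm of the envelope \cite[Theorems 2.6.7 and 2.14.1]{VW}. This proves part b.

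Part c follows from part b with $|J_1|=d_2=\eta/2$, and from \eqref{eq:tv} for $|J|\ge\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shrink}]
We drop the index $n$ from $d_n^\pm$ and $\delta_n$, and put $L=\log(1/\delta)\to\infty$ and $\theta_n=\nu_n((x,\infty))$.

\emph{Part a.} Let $\lambda_n$ be the signed measure with density $1/(s-x)$ on $\{\delta<|s-x|<\eta\}$. Put $\kappa_n=\frac2\pi\int\sqrt s\,d\lambda_n(s)$, which is bounded, and
\[
\gamma_n=\sqrt{g_n(x)/(nL)},\qquad \nu_{n,t}=\nu_n+t\gamma_n(\lambda_n-\kappa_n\nu_n).
\]
The density of $\gamma_n\lambda_n$ vanishes on $(a_n,b_n)$ and is bounded by $\gamma_n/\delta=O(L^{-1/2})$. So for large $n$, $\nu_{n,t}$ belongs to $\cM$ and satisfies Assumption~\ref{ass:shrink} as claimed. Moreover,
\[
\theta_{n,t}-\theta_n=t\gamma_n(L+O(1))=ts_n(1+o(1)).
\]
Under $\nu_{n,t}$ the observations have density $g_n(1+t\gamma_nh_n)$, where $h_n=q_n/g_n-\kappa_n$ is centered and
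\[
q_n(z)=\frac1{\sqrt\delta}H\Big(\frac{z-x}\delta\Big)-\frac1{\sqrt\eta}H\Big(\frac{z-x}\eta\Big),\qquad
H(u)=\frac1\pi\int_{s>u,\ |s|>1}\frac{ds}{s\sqrt{s-u}} .
\]
The function $H$ is locally bounded, and $H(u)=u^{-1/2}$ for $u\ge1$. For $u<0$ the principal value of $\int_u^\infty s^{-1}(s-u)^{-1/2}ds$ is zero. Hence for $u\le-2$,
\[
H(u)=-\frac1\pi\int_0^1\frac{(|u|+s)^{-1/2}-(|u|-s)^{-1/2}}{s}\,ds=O(|u|^{-3/2}).
\]
Since $q_n$ vanishes beyond $x+\eta$, it follows that
\[
\int\frac{q_n^2}{g_n}=\int_{x+\delta}^{x+\eta}\frac{dz}{(z-x)g_n(z)}+O(\sqrt L)=\frac{L}{g_n(x)}(1+o(1)).
\]
Thus $n\gamma_n^2\|h_n\|^2\to1$ and $\sup|\gamma_nh_n|=O(\gamma_n\delta^{-1/2})\to0$. A Taylor expansion and Lindeberg's theorem give, under $\nu_n$,
\[
\sum_{i=1}^n\log\big(1+t\gamma_nh_n(Z_i)\big)=t\Delta_n-\frac{t^2}2+o_p(1),\qquad \Delta_n\wto N(0,1).
\]
So the submodel is locally asymptotically normal with information $1$, and $(\theta_{n,t}-\theta_n)/s_n\to t$. Part a is the local asymptotic minimax theorem for this situation \cite[Theorem 3.11.5]{VW}.

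Each sequence $\nu_{n,t}$ satisfies Assumption~\ref{ass:shrink}, and its observation density at $x$ is $g_n(x)(1+o(1))$. It therefore suffices to prove parts b and c for $t=0$. From now on $V$ refers to $\nu_n$.

\emph{Part b.} On $J_0=[x-d^-,x+d^+]$ we have $|V-\theta_n|\le Cn^{-1/2}=o(s_n)$, and $\delta\le|J_0|\le2\delta$. Apply Lemma~\ref{lem:local}.a.

\emph{Part c.} Let $\rho=\rho_n\in[n^{-1/2},d^+]$ and $R=L\max(\rho,d^-)$, so that $R\le L\delta\to0$. We claim that if $\log(1/\rho)=O(L)$ and $\log(R/\rho)=o(L)$, then
\begin{equation}\label{eq:lower}
\sqrt n\big(\hat V_n(x)-\theta_n\big)\ge\alpha_nk_{[x,x+\rho]}-o_p(\sqrt L).
\end{equation}
The supporting line of the least concave majorant at $x$ with slope $\hat V_n(x)$ touches $U_n$ at a point $u\le x$. So $\hat V_n(x)\ge\inf_J\Gn k_J$, where $J$ ranges over the intervals $[u,x+\rho]$ with $0\le u\le x$. On each of these, $V\ge\theta_n-Cn^{-1/2}$.

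For $|J|\le R$, Lemma~\ref{lem:local}.b shows that $\sqrt n(\Gn k_J-\theta_n)$ is uniformly bounded below by the right side of \eqref{eq:lower}. For $|J|\ge R$, the mean of $V$ over $J$ is at least its mean over $[x+\rho-R,x+\rho]$. For large $n$, the left half of this interval lies to the left of $a_n-R/4$, where $V\ge\theta_n+cR/4$. Since $\sqrt nR\ge L$, Lemma~\ref{lem:local}.c gives
\[
\inf_{|J|\ge R}\sqrt n(\Gn k_J-\theta_n)\ge cL/8-C-O_p(\sqrt L).
\]
With probability tending to one, this exceeds $\alpha_nk_{[x,x+\rho]}=O_p(\sqrt L)$. This proves \eqref{eq:lower}.

The supporting line also touches $U_n$ at a point $v\ge x$. The same argument, with the roles of $d^-$ and $d^+$ exchanged, therefore gives
\begin{equation}\label{eq:upper}
\sqrt n\big(\hat V_n(x)-\theta_n\big)\le\alpha_nk_{[x-\rho,x]}+o_p(\sqrt L).
\end{equation}

Suppose that $\log d^-/\log d^+\to1$. Then \eqref{eq:lower} holds with $\rho=d^+$, and \eqref{eq:upper} holds with $\rho=d^-$. By Lemma~\ref{lem:local}.b, both right sides equal $\alpha_nk_{J_0}+o_p(\sqrt L)$. So the IIE is asymptotically equivalent to the estimator of part b.

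Otherwise there are $\omega>0$ and a subsequence along which $d^-\le(d^+)^{1+\omega}$, or one along which $d^+\le(d^-)^{1+\omega}$. In the first case take $\rho=(d^+)^{1+\omega}$, so that $R=L\rho$. By \eqref{eq:lower} and Lemma~\ref{lem:local}.a, $(\hat V_n(x)-\theta_n)/s_n$ is bounded below by a sequence that tends to $N(0,1+\omega)$. Comparing the probabilities of $(1,\infty)$ shows that it cannot tend to $N(0,1)$. The second case follows from \eqref{eq:upper} in the same way.
\end{proof}

\section{Efficiency theory}\label{app:eff}

Let $A\phi(s)=\int_0^s\phi(z)(s-z)^{-1/2}dz$ be the Abel operator. Since $AA\phi(s)=\pi\int_0^s\phi$, it is injective on $L_1(0,R)$ for every $R$. We also use the balayage kernel
\[
\Gamma(\tau,\zeta)=\frac1\pi\sqrt{\frac\tau\zeta}\,\frac1{\tau+\zeta},\qquad\tau,\zeta>0 .
\]
Elementary calculations give, for $\sigma>0$,
\begin{equation}\label{eq:gamma}
\int_0^\infty\Gamma(\tau,\zeta)\,d\zeta=1,\qquad
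\int_0^\sigma\frac{\Gamma(\tau,\zeta)}{\sqrt{\sigma-\zeta}}\,d\zeta=\frac1{\sqrt{\tau+\sigma}},\qquad
\Gamma(\tau,\zeta)+\Gamma(\zeta,\tau)=\frac1{\pi\sqrt{\tau\zeta}} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tangent}]
The function $f_*-\theta$ and all members of $\cH$ are centered. So it suffices to show that $G(ff_*)=0$ for every $f\in L_2(G)$ that has $Gf=0$ and is orthogonal to $\cH$. Put $q=f_*g$. Then $q\ge0$, $q=0$ beyond $M$, and both $q$ and $fq$ are integrable. We must show that $\int fq=0$.

\emph{Step 1: the values of $q$ on $(a,b)$ in terms of those beyond $b$.} For $0<\tau<b-a$ put
\[
\tilde q(\tau)=\frac{\cE_*}{\pi\sqrt\tau}-\int_0^\infty\Gamma(\zeta,\tau)\,q(b+\zeta)\,d\zeta .
\]
By \eqref{eq:gamma}, $\tilde q$ is integrable and $A\tilde q(\sigma)=\cE_*-\int_0^\infty q(b+\zeta)(\zeta+\sigma)^{-1/2}d\zeta$. By \eqref{eq:potential} at $y=b-\sigma$, the function $\tau\mapsto q(b-\tau)$ has the same image under $A$. Hence $q(b-\tau)=\tilde q(\tau)$ a.e., and in particular $\tilde q\ge0$. By monotone convergence,
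\[
e:=\lim_{\tau\downarrow0}\pi\sqrt\tau\,\tilde q(\tau)=\cE_*-\int_0^\infty\frac{q(b+\zeta)}{\sqrt\zeta}\,d\zeta\ \ge0 .
\]
The last identity in \eqref{eq:gamma} now gives a representation with nonnegative terms:
\begin{equation}\label{eq:q}
q(b-\tau)=\frac{e}{\pi\sqrt\tau}+\int_0^\infty\Gamma(\tau,\zeta)\,q(b+\zeta)\,d\zeta\qquad\text{for a.e.\ }\tau\in(0,b-a).
\end{equation}

\emph{Step 2: the values of $f$ beyond $b$ in terms of those on $(a,b)$.} Since $g$ is bounded below on $(0,M']$ for $M'<M$, the function $f$ is Lebesgue square integrable there. For every $\nu_1$ in \eqref{eq:paths} we have $0=\int fg_1=\pi^{-1}\int Af\,d\nu_1$. Thus $Af=0$ a.e.\ on $(0,M)\setminus[a,b]$. By injectivity, $f=0$ a.e.\ on $(0,a)$.

If $M=b$, then $g(b-\tau)=\theta/(\pi\sqrt\tau)$ for $0<\tau<b-a$. So \eqref{eq:q} gives $f_*=e/\theta$ on $(a,b)$, and $G(ff_*)=(e/\theta)Gf=0$.

Assume from now on that $M>b$. We claim that
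\begin{equation}\label{eq:f}
f(b+\zeta)=-\int_0^{b-a}\Gamma(\tau,\zeta)\,f(b-\tau)\,d\tau\qquad\text{for a.e.\ }\zeta\in(0,M-b).
\end{equation}
Indeed, let $\tilde f$ equal $f$ on $(0,b)$ and be given by the right side of \eqref{eq:f} beyond $b$. By \eqref{eq:gamma}, $\tilde f$ is integrable and $A\tilde f=0$ beyond $b$. Hence $A(f-\tilde f)=0$ a.e.\ on $(0,M)$, and $f=\tilde f$ there.

\emph{Step 3: the boundary term vanishes.} Multiply \eqref{eq:q} by $f(b-\tau)$ and integrate. Both terms of \eqref{eq:q} are nonnegative and $\int|f|q<\infty$, so all integrals converge absolutely. Fubini's theorem and \eqref{eq:f} give
\[
\int_a^bfq=\int_0^{b-a}\frac{e\,f(b-\tau)}{\pi\sqrt\tau}\,d\tau-\int_b^Mfq .
\]
If $e=0$, this says that $\int fq=0$. If $e>0$, then $\Lambda=\int_0^{b-a}f(b-\tau)\tau^{-1/2}d\tau$ converges absolutely, and $\int fq=e\Lambda/\pi$. By dominated convergence, $\pi\sqrt\zeta\,\tilde f(b+\zeta)\to-\Lambda$ as $\zeta\downarrow0$. Since $f$ is square integrable near $b$, this forces $\Lambda=0$. So $\int fq=0$ in this case too.
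\end{proof}

\end{document}
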